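\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}

\begin{document}

\title{Cosmological Solutions with a Prescribed Scale Factor\\ in Nonlocal Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study vacuum cosmological solutions of gravity with the nonlocal term $\HH(R)\FF(\Box)\GG(R)$. The scale factor is prescribed, and the equations of motion are solved for the entire function $\FF(z)=\sum f_nz^n$. For analytic $\HH$ and $\GG$, and away from resonances, almost every scale factor that approaches de Sitter expansion by a convergent series in $e^{-\omega t}$ is an exact late-time solution for a suitable $\FF$. For entire $\HH$ and $\GG$, in particular for $R^p\FF(\Box)R^q$, exact solutions are dense among all smooth scale factors on any compact time interval, for each sign of the spatial curvature. All infinite series in the equations converge, and any finite number of the coefficients $f_1,f_2,\dots$ can be fixed in advance. For $p,q\in\Nat$, the $\Lambda$CDM scale factor is a late-time vacuum solution for some $\FF$ and $\Lambda$ if and only if $p+q\ge3$.
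\end{abstract}

\section{Introduction}

The initial singularity and the accelerated expansion of the Universe have led to many proposals for changing general relativity (for reviews, see \cite{clifton,nojiri}). One of them is to add to the Lagrangian a term with infinitely many derivatives. The term $R\FF(\Box)R$ was put forward in \cite{bms}, where a bounce was obtained from the ansatz $\Box R=r_1R+r_2$. The solutions in \cite{bkm,kv} rest on the same ansatz.

Dimitrijevic, Dragovich, Grujic and Rakic \cite{ddgr} considered the more general action
\begin{equation}\label{action}
S=\int_M\Big(R-2\Lambda+\HH(R)\FF(\Box)\GG(R)\Big)\,\mathrm{d}v_g,\qquad \FF(\Box)=\sum_{n=0}^\infty f_n\Box^n,
\end{equation}
written here in units $16\pi G=1$. They derived its equations of motion and, for $\HH=R^p$ and $\GG=R^q$, found cosmological solutions of constant scalar curvature. Later papers added particular solutions of nonconstant curvature. These include a Gaussian scale factor for $1\le q\le p\le4$ \cite{dim} and several elementary scale factors for $\HH=\GG=R-4\Lambda$ \cite{ddkrs2} and for $\HH=\GG=\sqrt{R-2\Lambda}$ \cite{ddkrs1,ddrs}. In these examples $\HH(R)$ and $\GG(R)$ are finite sums of eigenfunctions of $\Box$. For $R\FF(\Box)R$ with $\Lambda=0$ it was argued in \cite{kks} that only one eigenfunction can occur, and the recent paper \cite{hkn} reports that no vacuum solution of nonconstant curvature is known outside the ansatz. The situation is different in models with the term $Rf(\Box^{-1}R)$, where $f$ can be reconstructed from the expansion history by solving ordinary differential equations \cite{koivisto,dw}. That method does not apply to $\FF$, whose argument is an operator.

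In this paper we treat the reconstruction problem for the action \eqref{action}. Theorem \ref{t:main} gives an explicit sufficient condition for an asymptotically de Sitter scale factor to be an exact late-time solution for some entire $\FF$, and Theorem \ref{t:generic} shows that this condition holds almost always. Theorem \ref{t:lcdm} settles the case of the $\Lambda$CDM scale factor. Theorem \ref{t:dense} shows that for entire $\HH$ and $\GG$ every smooth expansion history on a compact interval is a limit of exact solutions. Thus, in place of a list of special scale factors, we obtain a dense set of them for all $p,q\in\Nat$. The function $\FF$ depends on the solution and has order at most $1/2$. It therefore does not have the exponential form that is used to exclude ghosts, and we make no claim about stability.

Some ingredients come from earlier work. The nonlocal terms were expanded in eigenfunctions, with divided differences of $\FF$ as coefficients, in \cite{kks}. In \cite{dim} the equations of motion are read as a finite linear system for the values of $\FF$ and $\FF'$ at the eigenvalues. Series in powers of an exponential of time are familiar from nonlocal scalar models \cite{mz,bbc}. What we add is the solution of the infinite linear system, with bounds that make the original series converge.

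\section{Equations of motion}

We write $\HH$, $\GG$, $\HH'$, $\GG'$ for $\HH(R)$, $\GG(R)$, $\HH'(R)$, $\GG'(R)$, and $\Nat=\{1,2,\dots\}$. By \cite[Theorem 2.1]{ddgr}, the equations of motion are $E_{\mu\nu}=0$, where
\begin{align}\label{eom}
E_{\mu\nu}&=G_{\mu\nu}+\Lambda g_{\mu\nu}-\frac12g_{\mu\nu}\HH\FF(\Box)\GG+R_{\mu\nu}\Phi-\nabla_\mu\nabla_\nu\Phi+g_{\mu\nu}\Box\Phi\\
&+\frac12\sum_{n=1}^\infty f_n\sum_{l=0}^{n-1}\Big(g_{\mu\nu}\partial^\alpha\Box^l\HH\,\partial_\alpha\Box^{n-1-l}\GG-2\partial_\mu\Box^l\HH\,\partial_\nu\Box^{n-1-l}\GG+g_{\mu\nu}\Box^l\HH\,\Box^{n-l}\GG\Big)\nonumber
\end{align}
and $\Phi=\HH'\FF(\Box)\GG+\GG'\FF(\Box)\HH$. We take the Friedmann-Lema\^{\i}tre-Robertson-Walker metric $-\mathrm dt^2+a(t)^2\mathrm d\Sigma_k^2$ with $k\in\{0,\pm1\}$, and $H=\dot a/a$. Then $R=6(\dot H+2H^2+k/a^2)$, and $\Box=-\partial_t^2-3H\partial_t$ on functions of time. Put
\begin{equation}
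Z=\sum_{n=1}^\infty f_n\sum_{l=0}^{n-1}\partial_t\Box^l\HH\;\partial_t\Box^{n-1-l}\GG,\qquad
Y=\sum_{n=1}^\infty f_n\sum_{l=0}^{n-1}\Box^l\HH\;\Box^{n-l}\GG,
\end{equation}
\begin{equation}\label{defN}
\DD u=\ddot u-H\dot u+2\Big(\dot H-\frac k{a^2}\Big)u,\qquad \NN=\DD(1+\Phi)+Z.
\end{equation}

Fix $\lambda\ge0$ and $\omega>0$, with $2\lambda/\omega\in\Nat$ if $k\ne0$. We call a scale factor \emph{admissible} if
\begin{equation}\label{adm}
a(t)=e^{\lambda t+c(x)},\qquad x=e^{-\omega t},\qquad c(x)=\sum_{j=0}^\infty c_jx^j,
\end{equation}
where the series is real and converges near $x=0$. With $\theta=x\,\mathrm d/\mathrm dx$ we have $\partial_t=-\omega\theta$ and
\begin{equation}\label{HR}
H=\lambda-\omega\theta c,\qquad R=6\Big(\omega^2\theta^2c+2(\lambda-\omega\theta c)^2+kx^{2\lambda/\omega}e^{-2c}\Big).
\end{equation}
Thus $R\to R_0=12\lambda^2$ as $t\to\infty$. We assume that $\HH$ and $\GG$ are real analytic near $R_0$, so that every term of the above series is holomorphic near $x=0$. We say that $a$ is a \emph{solution for $t>T$} if the series $\FF(\Box)\HH$, $\FF(\Box)\GG$, $Z$ and $Y$ converge locally uniformly in the disc $|x|<e^{-\omega T}$ and $E_{\mu\nu}=0$ for $t>T$. If this holds for some $T$, we call $a$ a \emph{late-time solution}.

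\begin{lema}\label{l:reduce}
Let $a$ be admissible, and let the four series converge locally uniformly in a disc centered at $x=0$. Then the equations of motion hold there if and only if $\NN=0$ and
\begin{equation}\label{dS}
R_0-4\Lambda=f_0\Big(R_0(\HH\GG)'(R_0)-2\HH(R_0)\GG(R_0)\Big).
\end{equation}
\end{lema}

\begin{proof}
By isotropy the only independent components are $E_{00}$ and $E^1_1$. We have $R_{00}=-3(\dot H+H^2)$, $R^1_1=\dot H+3H^2+2k/a^2$ and $\nabla^1\nabla_1\Phi=-H\dot\Phi$. Hence $E_{00}+E^1_1=-\NN$ and
\[
E_{00}=3\Big(H^2+\frac k{a^2}\Big)-\Lambda-3(\dot H+H^2)\Phi+3H\dot\Phi+\frac12\big(\HH\FF(\Box)\GG-Z-Y\big).
\]
The series may be differentiated termwise. Using $\ddot u=-3H\dot u-\Box u$, the sums over $l$ telescope and give
\[
\dot Z+\dot Y=-6HZ+\HH\,\partial_t\FF(\Box)\GG-\dot\GG\,\FF(\Box)\HH .
\]
So the last term of $E_{00}$ has derivative $\frac12\dot R\Phi+3HZ$, and we obtain $\dot E_{00}=3H\NN$. Therefore the equations of motion hold if and only if $\NN=0$ and $E_{00}$ vanishes at $x=0$. At that point $\dot u=\Box u=0$ for every holomorphic $u$, and $E_{00}=0$ becomes \eqref{dS}.
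\end{proof}

For $\HH=R^p$ and $\GG=R^q$, condition \eqref{dS} is the relation $f_0R_0^{p+q}(p+q-2)=R_0-4\Lambda$ found in \cite{ddgr} for the constant curvature solutions.

\section{Expansion in eigenfunctions}

Put $\beta=3\lambda/\omega$ and $w_j=\omega^2j(\beta-j)$. From now on we assume that $\beta\notin\Nat$ or $\beta=1$. Then $\kappa=\sup_{1\le i<j}j/|i+j-\beta|$ is finite, and
\begin{equation}\label{gap}
|w_i-w_j|=\omega^2|i-j|\,|i+j-\beta|\ge\frac{\omega^2}{\kappa}|i-j|\max(i,j),\qquad i,j\ge1 .
\end{equation}
We denote the $s$-th Taylor coefficient of a series $u$ by $u_s$, and set
\[
\psi=e^{-\frac32(c-c_0)},\qquad \Psi=\exp\Big(3\kappa\sum_{r\ge1}|c_r|x^r\Big).
\]

\begin{lema}\label{l:eigen}
For each $j\ge1$ there is a unique series $\phi_j=\sum_{s\ge0}\phi_{j,s}x^{j+s}$ with $\phi_{j,0}=1$ and $\Box\phi_j=w_j\phi_j$. Every series $u$ with $u(0)=0$ has a unique formal expansion
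\[
u=\sum_{j\ge1}\hat u_j\phi_j,\qquad \hat u_j=\sum_{s=0}^{j-1}\chi_{j,s}u_{j-s},
\]
where $\chi_{j,0}=1$ and $\chi_{j,s}$ depends on $c$ only through $c_1,\dots,c_s$. Moreover, $|\phi_{j,s}|\le\Psi_s$ and $|\chi_{j,s}|\le\Psi_s$, and for fixed $s$ we have $\phi_{j,s}\to\psi_s$ and $\chi_{j,s}\to(1/\psi)_s$ as $j\to\infty$.
\end{lema}

\begin{proof}
From \eqref{HR} we get $\Box x^i=w_ix^i-3\omega^2i\sum_{r\ge1}rc_rx^{i+r}$. So the equation $\Box\phi_j=w_j\phi_j$ is equivalent to the first of the recursions
\[
s\phi_{j,s}=-3\sum_{r=1}^s\frac{j+s-r}{2j+s-\beta}\,rc_r\phi_{j,s-r},\qquad
s\chi_{j,s}=3\,\frac{j-s}{2j-s-\beta}\sum_{r=1}^src_r\chi_{j,s-r}.
\]
The expansion of $u$ exists and is unique because $\phi_j=x^j+O(x^{j+1})$. The second recursion, for $1\le s<j$, is the identity $\widehat{(\Box u)}_j=w_j\hat u_j$ for $u=x^{j-s}$. Both fractions have modulus at most $\kappa$ and tend to $1/2$ as $j\to\infty$. Since
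\[
s\Psi_s=3\kappa\sum_{r=1}^sr|c_r|\Psi_{s-r},\qquad s(\psi^{\pm1})_s=\mp\frac32\sum_{r=1}^src_r(\psi^{\pm1})_{s-r},
\]
the remaining statements follow by induction on $s$.
\end{proof}

We call $\rho>0$ a \emph{regular radius} if $c$, $\HH$, $\GG$, $\HH'$ and $\GG'$ are holomorphic functions of $x$ near the disc $|x|\le\rho$. Every small $\rho$ is regular. For such $\rho$, let $\WW$ be the Banach algebra of series with $\|u\|=\sum|u_j|\rho^j<\infty$. Write
\begin{equation}
\HH=\HH(R_0)+\sum_{j\ge1}h_j\phi_j,\qquad \GG=\GG(R_0)+\sum_{j\ge1}g_j\phi_j,
\end{equation}
\begin{equation}
\eta_j=|h_j|+|g_j|,\qquad d_j=\HH'(R_0)g_j+\GG'(R_0)h_j .
\end{equation}
Lemma \ref{l:eigen} gives $\sum\eta_j\rho^j<\infty$. Since $\sum s^2\Psi_s\rho^s<\infty$, it also gives, by dominated convergence,
\begin{equation}\label{limits}
\frac{\phi_j}{x^j}\to\psi,\qquad \frac{\dot\phi_j}{\omega jx^j}\to-\psi,\qquad \frac{\ddot\phi_j}{\omega^2j^2x^j}\to\psi\qquad\text{in }\WW .
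\end{equation}
In particular the expansions of $\HH$ and $\GG$ converge in $\WW$. Define
\begin{equation}
U_j=\DD\big((g_j\HH'+h_j\GG')\phi_j\big)+\dot\phi_j\sum_{i\ne j}\frac{h_jg_i+g_jh_i}{w_j-w_i}\,\dot\phi_i,\qquad V_j=h_jg_j\dot\phi_j^2 .
\end{equation}

\begin{lema}\label{l:UV}
The functions $U_j$ and $V_j$ belong to $\WW$, and
\begin{equation}\label{lead}
U_j=\omega j(\omega j+\lambda)d_jx^j+O(x^{j+1}),\qquad V_j=\omega^2j^2h_jg_jx^{2j}+O(x^{2j+1}).
\end{equation}
Moreover, there are numbers $\epsilon_j\to0$ such that
\begin{equation}\label{Uasym}
\Big\|\frac{U_j}{\omega^2j^2x^j}-(g_j\HH'+h_j\GG')\psi\Big\|\le\epsilon_j\eta_j .
\end{equation}
In particular $\|U_j\|\le Cj^2\eta_j\rho^j$.
\end{lema}

\begin{proof}
By \eqref{gap} and \eqref{limits}, the sum over $i$ has norm at most $C\eta_j\sum_i\eta_i\rho^i$, and it vanishes at $x=0$. The function $\dot H-k/a^2$ also vanishes at $x=0$, so $\DD x^j=\omega j(\omega j+\lambda)x^j+O(x^{j+1})$. This proves \eqref{lead}. All terms of $U_j$ other than $(g_j\HH'+h_j\GG')\ddot\phi_j$ have norm $O(j\eta_j\rho^j)$, and \eqref{Uasym} follows from \eqref{limits}.
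\end{proof}

Let $P(z)=f_0+f_1z+\dots+f_Nz^N$ be a real polynomial, where $N\ge1$ and $f_N$ may be zero. By a \emph{completion} of $P$ we mean a real transcendental entire function $\FF(z)=P(z)+O(z^{N+1})$ such that
\begin{equation}\label{growth}
|\FF(z)|\le Ce^{\tau\sqrt{|z|}}
\end{equation}
for some $C,\tau>0$. Let $\NN_P$ be the expression \eqref{defN} computed with $P$ in place of $\FF$. It belongs to $x\WW$.

\begin{lema}\label{l:conv}
Let $\FF=P+\QQ$ be an entire function satisfying \eqref{growth}, with $\QQ(0)=0$. Then the series $\FF(\Box)\HH$, $\FF(\Box)\GG$, $Z$ and $Y$ converge absolutely and locally uniformly in the disc $|x|<\rho e^{-2\omega\tau}$, and in this disc
\begin{equation}\label{Nmodes}
\NN=\NN_P+\sum_{j\ge1}\big(\QQ(w_j)U_j+\QQ'(w_j)V_j\big).
\end{equation}
\end{lema}

\begin{proof}
Cauchy's inequalities on the circle $|z|=2y$ give $\sum_n(n+1)|f_n|y^n\le4Ce^{\tau\sqrt{2y}}$. For $y=1+\omega^2(i+j+\beta)^2$, which exceeds $|w_i|$ and $|w_j|$, the right side is $O(e^{2\omega\tau(i+j)})$. Insert the expansions of $\HH$ and $\GG$ into the four series, counting the constant terms as modes of index $0$. We have $\eta_j\le C\rho^{-j}$ and $|\phi_j(x)|+|\dot\phi_j(x)|\le Cj|x|^j$ for $|x|\le\rho$. So each of the resulting multiple series is dominated by a constant multiple of
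\[
\sum_{i,j\ge0}(i+1)(j+1)\Big(\frac{e^{2\omega\tau}|x|}{\rho}\Big)^{i+j}.
\]
This proves the convergence and allows us to sum over $n$ and $l$ first. The contribution of $\QQ$ to $\Phi$ is then $\sum_j\QQ(w_j)(g_j\HH'+h_j\GG')\phi_j$, and its contribution to $Z$ is
\[
\sum_{i\ne j}\frac{\QQ(w_i)-\QQ(w_j)}{w_i-w_j}\,h_ig_j\dot\phi_i\dot\phi_j+\sum_j\QQ'(w_j)h_jg_j\dot\phi_j^2 .
\]
By \eqref{gap} and \eqref{growth}, the double sum converges absolutely also after the numerator is split. Collecting the coefficient of $\QQ(w_j)$ gives \eqref{Nmodes}.
\end{proof}

The next lemma is a variant of the classical Lagrange interpolation series (see \cite{levin}). It is important that $\tau$ does not depend on $c$ or on the size of the data.

\begin{lema}\label{l:interp}
For every $A\ge1$ there is $\tau=\tau(A,\omega,\beta)$ with the following property. Let $Q_j$ and $Q_j'$ be real sequences that are $O(A^j)$, with $Q_1=Q_1'=0$ if $\beta=1$, and let $N\in\Nat$. Then there is a real transcendental entire function $\QQ(z)=O(z^{N+1})$ that satisfies \eqref{growth} and has $\QQ(w_j)=Q_j$ and $\QQ'(w_j)=Q_j'$ for all $j\ge1$.
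\end{lema}

\begin{proof}
Let $\ell_j(z)=\prod_{i\ge1,\,i\ne j}(z-w_i)/(w_j-w_i)$ and $\gamma=2\pi\sqrt\kappa/\omega$. By \eqref{gap} and the product formula for $\sinh$,
\[
|\ell_j(z)|\le\prod_{s\ge1}\Big(1+\frac{\kappa|z-w_j|}{\omega^2s^2}\Big)^2\le e^{\gamma\sqrt{|z-w_j|}} .
\]
Put $\delta=2\gamma+\omega^{-1}\ln(2A)$. For $w_j<0$ define
\[
L_j(z)=\Big(\frac z{w_j}\Big)^{N+1}\ell_j(z)^2\,\frac{\cosh(\delta\sqrt{-z})}{\cosh(\delta\sqrt{-w_j})},
\]
and omit the last factor for the finitely many $w_j>0$. Then $L_j(w_j)=1$, and $L_j$ has at least a double zero at every other $w_i$. The numbers $L_j'(w_j)$ are bounded, because $\sum_{i\ne j}|w_j-w_i|^{-1}$ is bounded and the last factor has derivative of modulus at most $\delta^2/2$ at $w_j$. Since $\sqrt{|w_j|}=\omega j+O(1)$, we have
\[
|L_j(z)|\le C(2A)^{-j}|z|^{N+1}e^{(2\gamma+\delta)\sqrt{|z|}} .
\]
Therefore the series
\[
\QQ(z)=\sum_{w_j\ne0}L_j(z)\Big(Q_j+\big(Q_j'-Q_jL_j'(w_j)\big)(z-w_j)\Big)
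\]
converges, takes the required values, and satisfies \eqref{growth} with $\tau=2\gamma+\delta+1$. The case $w_j=0$ occurs only for $\beta=j=1$, and then $\QQ(0)=\QQ'(0)=0$ as required. If $\QQ$ is a polynomial, we add $z^{N+1}(z-w_1)^2\ell_1(z)^2$ to it.
\end{proof}

\begin{theo}\label{t:crit}
Let $a$ be admissible with regular radius $\rho$, and let $f_0$ satisfy \eqref{dS}. Suppose that sequences $Q_j$ and $Q_j'$ as in Lemma \ref{l:interp} satisfy
\begin{equation}\label{system}
\NN_P+\sum_{j\ge1}(Q_jU_j+Q_j'V_j)=0
\end{equation}
as a formal power series. Then there is a completion $\FF$ of $P$ for which $a$ is a solution for $t>2\tau-\omega^{-1}\ln\rho$, where $\tau=\tau(A,\omega,\beta)$.
\end{theo}

\begin{proof}
Take $\FF=P+\QQ$ with $\QQ$ from Lemma \ref{l:interp}. By Lemma \ref{l:conv}, $\NN$ is holomorphic in $|x|<\rho e^{-2\omega\tau}$ and all its Taylor coefficients vanish. Now apply Lemma \ref{l:reduce}.
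\end{proof}

\section{Nonconstant scalar curvature}

We call an admissible scale factor \emph{nondegenerate} if the following two conditions hold.
\begin{itemize}
\item[(N1)] For every $m\ge1$, either $d_m\ne0$, or $m$ is even and $h_{m/2}\,g_{m/2}\ne0$.
\item[(N2)] There are $m_0\in\Nat$ and $b>0$ such that for all $m\ge m_0$ we have $d_m\ne0$ and
\[
|d_m|\prod_{m_0\le j<m}\frac{|d_j|}{\eta_j}\ge b^m .
\]
\end{itemize}
If $\HH=\GG$ and $\GG'(R_0)\ne0$, condition (N2) says only that $\liminf|g_m|^{1/m}>0$.

\begin{lema}\label{l:rec}
Let $B\in x\WW$ be real.
\begin{enumerate}
\item If {\rm(N1)} holds, then for every $M$ there is a real linear combination of the $U_j$ with $j<M$ and the $V_j$ with $2j<M$ whose sum with $B$ is $O(x^M)$.
\item If {\rm(N2)} holds and $B=O(x^{m_0})$, then there are $A\ge1$ and real numbers $Q_j=O(A^j)$ such that $B+\sum_{j\ge m_0}Q_jU_j=0$ as a formal power series.
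\end{enumerate}
\end{lema}

\begin{proof}
By \eqref{lead} and (N1), one of the functions $U_m$ and $V_{m/2}$ vanishes at $x=0$ to order exactly $m$. So the coefficients of $x,\dots,x^{M-1}$ can be removed one after another.

For the second statement, define $Q_m$ recursively by
\[
\omega m(\omega m+\lambda)d_mQ_m=-B_m-\sum_{m_0\le j<m}Q_j(U_j)_m,
\]
and put $S_m=1+\sum_{m_0\le j\le m}|Q_j|j^2\eta_j\rho^j$. Since $|(U_j)_m|\rho^m\le\|U_j\|\le Cj^2\eta_j\rho^j$, we get
\[
|Q_m|m^2|d_m|\rho^m\le CS_{m-1},\qquad S_m\le\Big(1+C\frac{\eta_m}{|d_m|}\Big)S_{m-1}\le C_1\frac{\eta_m}{|d_m|}S_{m-1}.
\]
In the last step we used $|d_m|\le(|\HH'(R_0)|+|\GG'(R_0)|)\eta_m$, and we may take $C_1\ge1$. Iterating and using (N2), we obtain $|Q_m|\le C(C_1/b\rho)^m$.
\end{proof}

\begin{theo}\label{t:main}
Let $\beta\notin\Nat$, and let $a$ be a nondegenerate admissible scale factor. Let $f_0$ satisfy \eqref{dS}, and let $f_1,\dots,f_N$ be arbitrary real numbers. Then there is a completion $\FF$ of $P$ for which $a$ is a late-time solution.
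\end{theo}

\begin{proof}
Apply the first part of Lemma \ref{l:rec} to $\NN_P$ with $M=m_0$, and the second part to the remainder. This gives a solution of \eqref{system} of at most exponential growth, and Theorem \ref{t:crit} applies.
\end{proof}

By (N2) these solutions contain infinitely many eigenfunctions, so $R$ is not constant. Some condition on $a$ is necessary. For example, $a=\sqrt{\cosh2\lambda t}$ with $k=0$ and $\lambda>0$ has $R=R_0$ and $\NN=2\dot H\big(1+f_0(\HH\GG)'(R_0)\big)$. It is therefore not a solution for any completion unless $f_0(\HH\GG)'(R_0)=-1$.

\begin{corollary}
Let $k=\pm1$ and $\lambda>0$, and let $f_0$ satisfy \eqref{dS}. Suppose that $\HH=R^{-1}$ and $\GG=R$, or that $\HH=\GG=\sqrt{R-2\Lambda}$ and $R_0>2\Lambda$. Then $a=a_0e^{\lambda t}$ is a late-time solution for some completion of $P$.
\end{corollary}

\begin{proof}
Take $\omega=2\lambda$. Then $\beta=3/2$, $\phi_j=x^j$ and $R=R_0+6ka_0^{-2}x$. In the first case $|h_j|$ is a nonzero geometric sequence, $d_1=2h_1$, and $d_j=h_j$ and $g_j=0$ for $j\ge2$. In the second case $g_j$ is $\binom{1/2}{j}$ times a nonzero geometric sequence. In both cases (N1) and (N2) hold.
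\end{proof}

To show that nondegeneracy is typical we need finer bounds on $h_j$ and $g_j$. For $\sigma>0$, let $\mathcal S_\sigma$ be the space of series with $\|u\|_*=\sup_j(j+1)^2\sigma^j|u_j|<\infty$. For $u\in\mathcal S_\sigma$ we write $[u]=\lim j^2\sigma^ju_j$ when this limit exists. The first part of the next lemma is an elementary case of a theorem of Chover, Ney and Wainger \cite{cnw}.

\begin{lema}\label{l:tail}
\begin{enumerate}
\item We have $\|uv\|_*\le16\|u\|_*\|v\|_*$. If $[u]$ exists and $f$ is entire, then $[f(u)]=f'(u(\sigma))[u]$. If $[u]$ and $[v]$ exist, then $[uv]=[u]v(\sigma)+u(\sigma)[v]$.
\item Let $c_j=O(j^{-4}\sigma^{-j})$, $u\in\mathcal S_\sigma$ and $u(0)=0$. Then $\hat u_j=O(j^{-2}\sigma^{-j})$. If $[u]$ exists, then $j^2\sigma^j\hat u_j\to[u]/\psi(\sigma)$.
\end{enumerate}
\end{lema}

\begin{proof}
Split the sum $\sum_iu_iv_{j-i}$ at $i=j/2$. In the first half $(j+1)^2\sigma^j|u_iv_{j-i}|\le4\|v\|_*|u_i|\sigma^i$, and the second half is symmetric. This gives the inequality and, by dominated convergence, the formula for $[uv]$. The power series of $f(u)$ converges in $\mathcal S_\sigma$, which gives the formula for $[f(u)]$.

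In particular, under the assumptions of the second part $\Psi\in\mathcal S_\sigma$ and $[\Psi]=0$. The bound on $\hat u_j$ follows from $|\hat u_j|\le\sum_s\Psi_s|u_{j-s}|$. In $j^2\sigma^j\sum_s\chi_{j,s}u_{j-s}$, the terms with $s\le j/2$ tend in sum to $[u]\sum_s(1/\psi)_s\sigma^s$, by Lemma \ref{l:eigen} and dominated convergence. The remaining terms contribute at most $4\sup_{s>j/2}(s^2\sigma^s\Psi_s)\sum_i|u_i|\sigma^i$, which tends to zero.
\end{proof}

By \eqref{HR} and Lemma \ref{l:eigen}, the coefficients $h_m$, $g_m$ and $d_m$ have the form
\begin{equation}\label{triang}
(h_m,g_m,d_m)=6\omega m(\omega m-4\lambda)\,c_m\big(\HH',\GG',2\HH'\GG'\big)(R_0)+\text{functions of }c_0,\dots,c_{m-1}.
\end{equation}

\begin{theo}\label{t:generic}
Suppose that $\HH'(R_0)\GG'(R_0)\ne0$, that $\beta\notin\Nat$, and that $4\lambda/\omega$ is not an odd integer. Fix $c_0$, and let $\varepsilon,\sigma>0$ be sufficiently small. Put
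\[
c_j=\varepsilon\,\xi_j\,j^{-4}\sigma^{-j},\qquad j\ge1,
\]
where the $\xi_j$ are independent and uniformly distributed in $[-1,1]$. Then $a$ is almost surely nondegenerate, and so satisfies the conclusion of Theorem \ref{t:main}.
\end{theo}

For fixed $\varepsilon$, every convergent series $c$ has this form, with $|\xi_j|\le1$, as soon as $\sigma$ is small enough.

\begin{proof}
By \eqref{triang}, almost surely $h_mg_md_m\ne0$ for all $m\ne4\lambda/\omega$. The exceptional index, if there is one, is even. This gives (N1).

By \eqref{HR}, $\|R-R_0\|_*$ is as small as we wish when $\varepsilon$ and $\sigma$ are small. Then the Taylor series of $\HH$ and $\GG$ at $R_0$ converge in $\mathcal S_\sigma$, and Lemma \ref{l:tail} gives $\eta_j\le Cj^{-2}\sigma^{-j}$. Take $m_0>4\lambda/\omega$ and put $D_m=m^2\sigma^md_m$. For $m\ge m_0$ and fixed $\xi_1,\dots,\xi_{m-1}$, the number $D_m$ is an affine function of $\xi_m$ whose slope is bounded away from zero uniformly. Hence the conditional expectation of $|D_m|^{-1/2}$ is at most a constant $K\ge1$, and the sum
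\[
\sum_{m\ge m_0}(2K)^{-m}\prod_{j=m_0}^m|D_j|^{-1/2}
\]
has finite expectation. So almost surely there is $b_1>0$ with $\prod_{j=m_0}^m|D_j|\ge b_1^m$ for all $m\ge m_0$. Since $|d_j|/\eta_j\ge|D_j|/C$, condition (N2) follows.
\end{proof}

Next we consider the scale factor of the flat $\Lambda$CDM model. For $\HH=\GG=\sqrt{R-2\Lambda}$ it is a solution with a single eigenfunction \cite{ddrs}. For monomials infinitely many eigenfunctions are involved.

\begin{theo}\label{t:lcdm}
Let $\HH=R^p$ and $\GG=R^q$ with $p,q\in\Nat$, and let $k=0$ and $\lambda>0$. The scale factor $a=a_0\sinh^{2/3}(3\lambda t/2)$ is a late-time solution for some entire $\FF$ if and only if
\[
p+q\ge3\qquad\text{and}\qquad\Lambda=3\lambda^2\,\frac{p+q-1}{p+q}.
\]
In that case necessarily $f_0=R_0^{1-p-q}/\big((p+q)(p+q-2)\big)$, while $f_1,\dots,f_N$ can be chosen arbitrarily.
\end{theo}

\begin{proof}
Here $\omega=3\lambda$, $\beta=1$ and $c=c_0+\frac23\ln(1-x)$. Direct calculation gives
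\[
H=\lambda\frac{1+x}{1-x},\qquad R=R_0\Big(1+\frac x{(1-x)^2}\Big),\qquad \phi_j=\frac{x^j}{1-x}.
\]
Since $w_1=0$, we have $\Box u=O(x^2)$ for every holomorphic $u$. So, for any $\FF$ for which the series converge,
\[
Z=O(x^2),\qquad \Phi=\Phi_0\big(1+(p+q-1)x\big)+O(x^2),\qquad \Phi_0=f_0(p+q)R_0^{p+q-1}.
\]
From $\DD1=-12\lambda^2x+O(x^2)$ and $\DD x=12\lambda^2x+O(x^2)$ we obtain
\[
\NN=12\lambda^2\big((p+q-2)\Phi_0-1\big)x+O(x^2).
\]
Thus $\NN=0$ forces $p+q\ne2$ and the stated value of $f_0$. Condition \eqref{dS} then reads $R_0-4\Lambda=R_0/(p+q)$, which is the stated value of $\Lambda$.

Conversely, for these values \eqref{dS} holds and $\NN_P=O(x^2)$. The numbers $h_j$ are the Taylor coefficients of
\[
(1-x)(R^p-R_0^p)=R_0^p\sum_{i=1}^p\binom pi\frac{x^i}{(1-x)^{2i-1}},
\]
so $h_j\ge pR_0^p$, and similarly $g_j\ge qR_0^q$. Hence $d_j=pR_0^{p-1}g_j+qR_0^{q-1}h_j$ and $d_j/\eta_j$ are bounded below by a positive constant, and (N2) holds with $m_0=2$. The second part of Lemma \ref{l:rec} solves \eqref{system} with $Q_1=0$ and all $Q_j'=0$, and Theorem \ref{t:crit} completes the proof.
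\end{proof}

\section{Arbitrary expansion history}

In this section $\HH$ and $\GG$ are real entire functions with $\HH'(R_0)\GG'(R_0)\ne0$. We want solutions on a prescribed time interval. Lemma \ref{l:rec} is not sufficient for this, because its growth rate $A$ depends on the scale factor. The obstacle comes from the complex zeros of the factor $g_j\HH'+h_j\GG'$ in \eqref{Uasym}. We remove it by using the functions $V_j$ together with the $U_j$.

\begin{lema}\label{l:bezout}
Let $\alpha$ and $\zeta$ be holomorphic near the disc $|x|\le\rho$. Suppose that in this disc $\zeta$ has no zero, and $\alpha(x)$ and $\alpha(-x)$ have no common zero. Let $\alpha_j\to\alpha$ and $\zeta_j\to\zeta$ be convergent sequences in $\WW$. Then for all large $J$, every $u\in x^{2J}\WW$ can be written as
\begin{equation}\label{repr}
u=\sum_{j\ge2J}y_jx^j\alpha_j+\sum_{j\ge J}y_j'x^{2j}\zeta_j,\qquad \sum_j\big(|y_j|\rho^j+|y_j'|\rho^{2j}\big)<\infty .
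\end{equation}
\end{lema}

\begin{proof}
The function $\alpha$ has finitely many zeros in the disc. They are nonzero and have distinct squares. By Hermite interpolation in the variable $x^2$, for $e=0,1$ there is an even polynomial $\pi^{(e)}$ such that $x^e-\zeta\pi^{(e)}$ vanishes at these zeros with at least the same multiplicities. Then
\[
x^e=\alpha v^{(e)}+\zeta\pi^{(e)},\qquad v^{(e)}\in\WW .
\]
Write $u\in x^{2J}\WW$ as $u^{(0)}+xu^{(1)}$ with even $u^{(0)},u^{(1)}\in x^{2J}\WW$, and put
\[
u^{(0)}v^{(0)}+u^{(1)}v^{(1)}=\sum_{j\ge2J}y_jx^j,\qquad u^{(0)}\pi^{(0)}+u^{(1)}\pi^{(1)}=\sum_{j\ge J}y_j'x^{2j}.
\]
Then $u=\alpha\sum y_jx^j+\zeta\sum y_j'x^{2j}$, and $\sum(|y_j|\rho^j+|y_j'|\rho^{2j})\le C\|u\|$ with $C$ independent of $J$. Let $Tu$ be the series in \eqref{repr} formed with these coefficients. Then $T$ is a linear operator on $x^{2J}\WW$, and
\[
\|Tu-u\|\le C\|u\|\sup_{j\ge J}\big(\|\alpha_j-\alpha\|+\|\zeta_j-\zeta\|\big).
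\]
For large $J$ we get $\|T-I\|<1$, so $T$ is onto.
\end{proof}

For $\sigma>0$, let $R_*$ be the value of $R$ at $x=\sigma$, and put
\[
M(u,r)=\GG'(r)\HH'(u)+\HH'(r)\GG'(u),\qquad W(x)=M\big(R(x),R_*\big).
\]

\begin{lema}\label{l:position}
Let $c$ be a real polynomial and $\sigma>0$. After an arbitrarily small real change of $c_1,\dots,c_9$, we have $\HH'(R_*)\GG'(R_*)\ne0$, and $W(x)$ and $W(-x)$ have no common zero in $|x|<\sigma$.
\end{lema}

\begin{proof}
Regard $\mathbf c=(c_1,\dots,c_9)$ as a variable in $\Com^9$. For $0<|x|<\sigma$, the points $x$, $-x$ and $\sigma$ are distinct and nonzero, so the $2$-jets of $c$ at these points can be prescribed arbitrarily by the choice of $\mathbf c$. By \eqref{HR}, $R(x)$ depends only on the $2$-jet of $c$ at $x$, and contains $c''(x)$ with the coefficient $6\omega^2x^2\ne0$. Hence
\[
(\mathbf c,x)\mapsto\big(R(x),R(-x),R_*\big)
\]
is a holomorphic submersion from $\Com^9\times\{0<|x|<\sigma\}$ to $\Com^3$.

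In the open subset of $\Com^3$ where $\HH'(r)\GG'(r)\ne0$, consider the analytic set of triples $(u,v,r)$ with $M(u,r)=M(v,r)=0$. Since $M(r,r)\ne0$, its fibres over $r$ are discrete, so its dimension is at most $1$. Its preimage therefore has dimension at most $8$. A holomorphic image of an analytic set of dimension at most $8$ lies in a countable union of complex submanifolds of dimension at most $8$ (see \cite{chirka}). So the projection of the preimage to $\Com^9$ meets $\Real^9$ in a set of measure zero.

It remains to exclude the zeros of $\HH'(R_*)\GG'(R_*)W(0)$. The entire function $r\mapsto\HH'(r)\GG'(r)M(R_0,r)$ is nonzero at $r=R_0$, and $R_*$ is a nonconstant entire function of $\mathbf c$. So these zeros also form a set of measure zero in $\Real^9$.
\end{proof}

\begin{theo}\label{t:dense}
Let $\lambda\ge0$ and $k\in\{0,\pm1\}$, with $k=0$ if $\lambda=0$. Let $\HH$ and $\GG$ be real entire functions with $\HH'(R_0)\GG'(R_0)\ne0$. Let $f_0$ satisfy \eqref{dS}, and let $f_1,\dots,f_N$ be arbitrary real numbers. Then for every positive function $a_*\in C^\infty[t_1,t_2]$, every $s\in\Nat$ and every $\varepsilon_0>0$ there are an admissible scale factor $a$ and a completion $\FF$ of $P$ such that
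\begin{enumerate}
\item $a$ is an exact solution for $t>T$, where $T<t_1$, and $H\to\lambda$ as $t\to\infty$;
\item $\|a-a_*\|_{C^s[t_1,t_2]}<\varepsilon_0$;
\item $h_jg_j\ne0$ for all large $j$.
\end{enumerate}
\end{theo}

\begin{proof}
Take $\omega=2\lambda$ if $\lambda>0$, and $\omega=1$ if $\lambda=0$. Then $\beta$ is $3/2$ or $0$. Let $\tau=\tau(5,\omega,\beta)$, choose $\rho>e^{2\omega\tau-\omega t_1}$, and put $\sigma=2\rho$.

First we construct $a$. The function $\ln a_*-\lambda t$ is a smooth function of $x$ on a compact subinterval of $(0,\rho)$. We approximate it in $C^s$ by a real polynomial $\bar c$, which we may assume to satisfy the conclusion of Lemma \ref{l:position}. Put
\[
c=\bar c+\varepsilon\sum_{j\ge1}\xi_j\,j^{-4}\Big(\frac x\sigma\Big)^j,\qquad 1\le\xi_j\le1+\frac1j .
\]
As $\varepsilon\to0$, the curvature $R$ tends to the curvature given by $\bar c$, uniformly in $|x|\le\sigma$ and in the $\xi_j$. So we can fix $\varepsilon>0$ such that, for every choice of the $\xi_j$, statement 2 holds, $\HH'(R_*)\GG'(R_*)\ne0$, and $W(x)$ and $W(-x)$ have no common zero in $|x|\le\rho$. Using \eqref{triang}, we then choose the $\xi_j$ one after another so that $h_jg_jd_j\ne0$ for all $j\ne4\lambda/\omega$. The only possible exceptional index is $j=2$, so (N1) and statement 3 hold. The radius $\rho$ is regular.

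Next we find the behaviour of $U_j$ for large $j$. We have $[c]=[\theta c]=0$ and $[\theta^2c]=\varepsilon$, so $[R]=6\omega^2\varepsilon$. Lemma \ref{l:tail} gives
\begin{equation}\label{hg}
j^2\sigma^jh_j\to C_0\HH'(R_*),\qquad j^2\sigma^jg_j\to C_0\GG'(R_*),\qquad C_0=\frac{6\omega^2\varepsilon}{\psi(\sigma)}\ne0 .
\end{equation}
By \eqref{Uasym} and \eqref{limits}, the following limits hold in $\WW$:
\[
\alpha_j=\frac{\sigma^jU_j}{C_0\omega^2x^j}\to W\psi,\qquad \zeta_j=\frac{\dot\phi_j^2}{\omega^2j^2x^{2j}}\to\psi^2 .
\]
Since $\psi$ has no zeros, the assumptions of Lemma \ref{l:bezout} are satisfied. Fix a sufficiently large $J\ge3$.

Now we solve \eqref{system}. By the first part of Lemma \ref{l:rec}, we choose real $Q_j$ for $j<2J$ and $Q_j'$ for $j<J$ so that the sum $B$ of $\NN_P$ and the corresponding terms lies in $x^{2J}\WW$. We represent $-B$ in the form \eqref{repr}. The series $B$, $\alpha_j$ and $\zeta_j$ are real, so we may replace $y_j$ and $y_j'$ by their real parts. Put
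\[
Q_j=\frac{y_j\sigma^j}{C_0\omega^2}\quad(j\ge2J),\qquad Q_j'=\frac{y_j'}{\omega^2j^2h_jg_j}\quad(j\ge J).
\]
Then \eqref{system} holds. From $y_j=O(\rho^{-j})$, $y_j'=O(\rho^{-2j})$ and \eqref{hg} we get $Q_j=O(2^j)$ and $Q_j'=O(j^24^j)$. So Theorem \ref{t:crit} applies with $A=5$, and $a$ is a solution for $t>2\tau-\omega^{-1}\ln\rho$. By the choice of $\rho$, this bound is less than $t_1$.
\end{proof}

\begin{corollary}
Let $\HH=R^p$ and $\GG=R^q$ with $p,q\in\Nat$, and let $k\in\{0,\pm1\}$. Let $\Lambda$ be arbitrary if $p+q\ge3$, and positive if $p=q=1$. Then the asymptotically de Sitter vacuum solutions, taken over all transcendental entire $\FF$, are dense in the set of positive functions in $C^\infty[t_1,t_2]$.
\end{corollary}

\begin{proof}
If $p+q\ge3$, then \eqref{dS} can be solved for $f_0$ for every $R_0>0$. If $p=q=1$, it holds for $R_0=4\Lambda$. In both cases Theorem \ref{t:dense} applies.
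\end{proof}

\begin{corollary}
Let $\HH=\GG=R$ and $\Lambda=k=0$. There are entire functions $\FF$ and exact solutions for which $R$ is a convergent sum of infinitely many eigenfunctions of $\Box$ with distinct eigenvalues. These solutions satisfy no relation $\Box R=r_1R+r_2$, and they are dense in the set of positive functions in $C^\infty[t_1,t_2]$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:dense} with $\lambda=0$, for which \eqref{dS} holds with any $f_0$. Then $R=\sum g_j\phi_j$ with $w_j=-j^2$ and $g_j\ne0$ for all large $j$. A relation $\Box R=r_1R+r_2$ would give $(w_j-r_1)g_j=0$ for all $j$, which is impossible.
\end{proof}

The last corollary shows that a convergent eigenfunction expansion of $R$ does not by itself force the ansatz, contrary to the argument in \cite[Section 3.2]{kks}. It leaves open whether the ansatz is forced when $\FF$ is required to be ghost free.

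\end{document}
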